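\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{Hyp}{Hypothesis}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}\newcommand{\half}{\tfrac12}
\newcommand{\bT}{\mathbf T}\newcommand{\bK}{\mathbf K}
\newcommand{\EE}{\mathbb E}\newcommand{\Nm}{\mathscr N}
\newcommand{\MM}{\mathscr M}\newcommand{\DD}{\mathscr D}
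\newcommand{\GG}{\mathscr G}\newcommand{\BB}{\mathscr B}
\newcommand{\PP}{\mathcal P}\newcommand{\cE}{\mathcal E}
\newcommand{\un}{\mathrm n}\newcommand{\ua}{\mathrm a}
\newcommand{\Ad}{\mathrm{Ad}\,}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Av}{Av}

\title{Reciprocity and Moments over Square Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a number field $F$ and two automorphic representations $\pi_1,\pi_2$ of $\PGL_2(\mathbb A_F)$ without finite ramification. For every cuspidal $\pi$ of squarefree conductor of norm $q$ and bounded Archimedean type, we prove
$L(\pi\otimes\pi_1\otimes\pi_2,\half)\ll q^{1-57/416+\eps}$ and
$L(\pi\otimes\pi_1,\half)\ll q^{1/2-139/1920+\eps}$.
This improves the savings $25/192$ and $25/384$ of Zacharias, and removes his temperedness and Archimedean hypotheses. We also eliminate the Ramanujan exponent from his bound for the twisted moment, in mean square over the twist. As a consequence, the Burgess-type bound $q^{3/4+\eps}$ for the triple product holds for all but $O(Q^\eps)$ of the $\pi$ with $q\le Q$.
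\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spectral reciprocity, combined with amplification, gives the strongest known level aspect bounds for triple product $L$-functions with two fixed factors. In the work of Blomer and Khan \cite{BK} and of Zacharias \cite{Za}, the saving for an $L$-function of degree $8$ is $(1-2\vartheta)/6$. Here and below $\vartheta=7/64$ is the known exponent toward the Ramanujan conjecture \cite{BB}. We increase this saving.

\subsection{The idea of the paper}
Let $\fq,\fl$ be coprime ideals of norms $q,\ell$. Let $\MM(\fq,\fl)$ be the moment of $L(\pi\otimes\pi_1\otimes\pi_2,\half)\lambda_\pi(\fl)$ at level $\fq$. Up to weights and phases, the reciprocity formula of \cite{Za} reads
\[
\MM(\fq,\fl)\leadsto \frac q{\ell^{1/2}}+\Big(\frac q\ell\Big)^{1/2}
\sum_{\fc(\sigma)\mid\fl}\lambda_\sigma(\fq)L(\sigma,\half)\prod_{i=1,2}|L(\sigma\otimes\Ad\pi_i,\half)|^{1/2}.
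\]
In \cite{Za}, $\lambda_\sigma(\fq)$ is bounded by $q^{\vartheta+\eps}$. Few $\sigma$ can have so large an eigenvalue, so one does better by showing that the dual moment cannot concentrate on few $\sigma$. Blomer, Humphries, Khan and Milinovich \cite{BHKM} used this principle for powers of $L(\sigma,\half)$ over $\mathbb Q$, with an average over all levels $\fl$. Our difficulty is that the amplifier produces only the sparse set of levels $\fl=\fp_1^2\fp_2^2$, whose dominant role is stressed in \cite{Ya}. We prove two estimates for this set.
\begin{enumerate}
\item The dual moment can absorb an extra factor $L(\sigma,\half)$ without loss (Proposition \ref{fifth}). This follows from a second use of reciprocity, in the manner of the fifth moment bound of \cite{BK}.
\item We bound the second moment of $L(\sigma\otimes\Ad\pi_i,\half)$ by fixing $\fp_1^2$ and replacing $\fp_2^2$ by an arbitrary ideal of similar norm. For the enlarged family we obtain a bound of Lindel\"of strength (Proposition \ref{mean}).
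\end{enumerate}
The proof of (2) exchanges the level with the complementary divisor of the modulus in the Kuznetsov formula. This device is due to Deshouillers and Iwaniec \cite{DI}. It underlies the sixth moment bound of \cite{BHKM}, where a large Eisenstein term also has to be cancelled. We first enlarge the level slightly, so that the exchange lowers the conductor, and then we iterate. Enlarging a family in order to close a recursion is an idea borrowed from Heath-Brown \cite{HB} and X.~Li \cite{Li2}.

\subsection{Statement of results}
Throughout, $\pi_1,\pi_2$ are fixed automorphic representations of $\PGL_2(\mathbb A_F)$ subject to the following condition.

\begin{Hyp}
Each $\pi_i$ is unramified at all finite places. It is either cuspidal or equal to $|\cdot|^{it_i}\boxplus|\cdot|^{-it_i}$ with $t_i\in\mathbb R$.
\end{Hyp}

Let $\omega$ be the completely multiplicative function on ideals for which $\omega(\fp)$ is the largest modulus of a Satake parameter of $\pi_1$ or $\pi_2$ at $\fp$. In the tempered setting of \cite{Za} we have $\omega=1$.

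\subsubsection{The twisted moment}
Fix finite sets $\BB_i\subset\pi_i$ of $\bK_\infty$-finite vectors that are spherical at the finite places. For $\fq$ squarefree and coprime to $\fl$, put
\begin{equation}\label{defM}
\MM(\fq,\fl)=\nu(\fq)\sum_{\varphi_i\in\BB_i}\Big(\sum_{\pi\text{ cusp.}}\lambda_\pi(\fl)\sum_{\phi}|\langle\varphi_1\varphi_2^\fq,\phi\rangle|^2+\text{continuous part}\Big).
\end{equation}
Here $\phi$ runs over an orthonormal basis of $\pi$, and the remaining notation is explained in Section \ref{prelim}. If each $\BB_i$ has one element, this is the moment of \cite[Theorem 1]{Za}. It is bounded there by $(q\ell)^\eps(q\ell^{-1/2}+q^{1/2+\vartheta}\ell^{1/2})$. In mean square, $\vartheta$ may be replaced by $0$.

\begin{mainthm}\label{T1}
For $\fq$ squarefree and $X\ge1$,
\[
\sum_{\ell\le X,\ (\fl,\fq)=1}\omega(\fl)^{-16}\,|\MM(\fq,\fl)|^2\ll (qX)^\eps(q^2+qX^2).
\]
\end{mainthm}

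\subsubsection{Subconvexity}
Our main result is the following.

\begin{mainthm}\label{T2}
Let $\pi$ be a cuspidal representation of $\PGL_2(\mathbb A_F)$ with squarefree conductor $\fq$ and Archimedean conductor at most $T$. Then
\[
L(\pi\otimes\pi_1\otimes\pi_2,\half)\ll_{F,\pi_1,\pi_2,T,\eps}q^{1-\delta+\eps},
\]
where
\[
\delta=\begin{cases}
2(1-\vartheta)/13=57/416=0.1370\ldots&\text{if $\pi_2$ is cuspidal},\\
(3-4\vartheta)/18=41/288=0.1423\ldots&\text{if $\pi_2$ is Eisenstein},\\
(5-6\vartheta)/30=139/960=0.1447\ldots&\text{if $\pi_2=1\boxplus1$}.
\end{cases}
\]
In particular, for fixed $t\in\mathbb R$:
\begin{enumerate}
\item[(a)] $L(\pi\otimes\pi_1,\half+it)\ll q^{\frac12-\frac{41}{576}+\eps}$ and $L(\pi\otimes\pi_1,\half)\ll q^{\frac12-\frac{139}{1920}+\eps}$;
\item[(b)] $L(\pi,\half+it)\ll q^{\frac14-\frac{139}{3840}+\eps}$.
\end{enumerate}
\end{mainthm}

Outside a very thin set we reach the Burgess exponent.

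\begin{mainthm}\label{T3}
Among the $\pi$ of Theorem \ref{T2} there is an exceptional set, with $O_{T,\eps}(Q^\eps)$ members of conductor $q\le Q$, such that all other $\pi$ satisfy
\[
L(\pi\otimes\pi_1\otimes\pi_2,\half)\ll_{F,\pi_1,\pi_2,T,\eps}q^{3/4+\eps}.
\]
\end{mainthm}

\begin{remark}
We compare Theorem \ref{T2} with earlier work.
\begin{enumerate}
\item Zacharias \cite[Theorem 2]{Za} has $\delta=25/192=0.1302\ldots$ in all three cases. He assumes that $\pi_1,\pi_2$ are tempered at the finite places, and that one of them is a principal series at each infinite place. Miao \cite{Mi} allows general conductors and non-tempered cusp forms $\pi_i$. His saving is $225/2624=0.0857\ldots$ in general and $25/192$ in the tempered case.
\item In (a), the saving of \cite{Za} is $25/384$. For arbitrary conductors and central characters, Humphries and Yang \cite{HY} save $1/64$ and Yang \cite{Ya} saves $1/60$. As in \cite{HY}, we dispense with temperedness by means of symmetric power lifts.
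\item In (b), the exponent $\frac14-\frac{25}{768}$ appears in \cite{BK,Za,Ya}. For $F=\mathbb Q$, $q$ prime and $t=0$, the exponent $\frac15+\frac\vartheta{15}$ of \cite{BHKM} is better than ours.
\end{enumerate}
\end{remark}

\begin{remark}
One would like Theorem \ref{T3} to hold without exceptions, and we do not prove this. The exceptional $\pi$ are those for which $\lambda_\pi(\fp)^2$ has mean less than $1/2$ on a certain set of primes of norm about $q^{1/4}$. We do not know how to exclude them. For such $\pi$ our method cannot pass $\delta=1/6$, even under the Ramanujan conjecture.
\end{remark}

\section{Automorphic Preliminaries}\label{prelim}

\subsection{Notations and conventions}
Implied constants may depend on $F$, $\pi_i$, $\BB_i$ and $\eps$. Gothic letters denote non-zero integral ideals, and the corresponding Latin letter denotes the norm $\Nm$. The different is $\fd$, of norm $\Delta_F$. Let $G=\PGL_2$, let $\psi$ be the standard additive character, and put
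\[
\un(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad
\ua(y)=\begin{pmatrix}y&\\&1\end{pmatrix},\qquad
\bar\un(z)=\begin{pmatrix}1&\\z&1\end{pmatrix}.
\]
We write $\bK_v$ for the standard maximal compact subgroup and $\bK_0(\fa)$ for the Hecke congruence subgroup, whose index is $\nu(\fa)=a^{1+o(1)}$. The right translate of $\phi$ by $\mathrm{diag}(1,\varpi_\fa)$, with $\varpi_\fa$ a finite idele generating $\fa$, is denoted by $\phi^\fa$.

The letter $\sigma$ denotes a cuspidal or unitary Eisenstein representation of $G(\mathbb A_F)$. Its conductor is $\fc(\sigma)$ and its (real) Dirichlet coefficients are $\lambda_\sigma(\fn)$. For $v\mid\infty$, let $\Lambda_v$ be its Casimir eigenvalue; at a complex place we use the holomorphic Casimir operator. Put
\[
C_\infty(\sigma)=\prod_{v\mid\infty}(1+|\Lambda_v|)^{[F_v:\mathbb R]},\qquad C(\sigma)=c(\sigma)C_\infty(\sigma).
\]
By \cite{BB}, $\sigma$ is $\vartheta$-tempered at all places. Together with \cite{Li1} this gives
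\begin{equation}\label{RS}
\lambda_\sigma(\fn)\ll n^{\vartheta+\eps},\qquad\sum_{n\le x}\lambda_\sigma(\fn)^2\ll x\,(xC(\sigma))^\eps .
\end{equation}
For $(\fa,\fc(\sigma))=1$, let $\Omega_\sigma(\fa)$ be the value of the spherical function of $\sigma$ at $\mathrm{diag}(1,\varpi_\fa)$. Then
\begin{equation}\label{hecke}
\lambda_\sigma(\fa)=a^{-1/2}\sum_{\fe^2\mid\fa}\nu(\fa\fe^{-2})\,\Omega_\sigma(\fa\fe^{-2}).
\end{equation}

The lift $\Ad\pi_i$ is automorphic \cite{GJ}, and $\pi_i\otimes\pi_i=1\boxplus\Ad\pi_i$. Rankin--Selberg theory for $\Ad\pi_i$ gives
\begin{equation}\label{omega}
\sum_\fn\omega(\fn)^4n^{-1-\eps}<\infty .
\end{equation}
For $\pi_i$ it gives $\sum_{p\le x}\omega(\fp)^2\ll x/\log x$. We can therefore fix a constant $\omega_0$ such that, for large $P$, the set
\[
\PP(P)=\{\fp:\ P\le p\le2P,\ \omega(\fp)\le\omega_0\}
\]
has $\gg P/\log P$ elements.

\subsection{The Kuznetsov formula}
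For $W$ in the Whittaker model of the finite part of $\sigma$, put $\rho_W(\fn)=n^{1/2}W(\ua(\varpi_\fn\varpi_\fd^{-1}))$. Normalize the newvector $W^\circ$ by $\rho_{W^\circ}=\lambda_\sigma$. Set
\[
R_{\sigma,\fa}(\fm,\fn)=\sum_W\rho_W(\fm)\overline{\rho_W(\fn)},\qquad
Q_{\sigma,\fa}(b)=\sum_{\fm,\fn}b_\fm\overline{b_\fn}R_{\sigma,\fa}(\fm,\fn).
\]
Here $W$ runs over an orthogonal basis of the $\bK_0(\fa)$-fixed vectors, with $\|W\|=\|W^\circ\|$. For $f\in C_c^\infty(G(F_\infty))$, let
\[
J_\sigma(f)=\sum_W(\sigma(f)W)(1)\overline{W(1)},
\]
where now $W$ runs over an orthonormal basis of the Kirillov model $L^2(F_\infty^\times)$ of $\sigma_\infty$.

Let $d\sigma$ be the automorphic Plancherel measure, multiplied by the squared modulus of the first Fourier coefficient of a unit newform. By \cite[Lemma 2.2.3]{MV}, this factor is $c(\sigma)^{o(1)}/L^*(\Ad\sigma,1)$, where the star denotes the leading Laurent coefficient. The measure $d\sigma$ has polynomial growth in $C(\sigma)$. A cuspidal $\sigma$ has mass $\gg C(\sigma)^{-\eps}$, by \cite{Li1}.

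Taking Whittaker coefficients of the automorphic kernel of $f\otimes1_{\bK_0(\fa)}$ gives the Kuznetsov formula
\begin{equation}\label{kuz}
\begin{split}
\Delta_\fa(\fm,\fn;f)&:=\frac1{\nu(\fa)}\int J_\sigma(f)R_{\sigma,\fa}(\fm,\fn)\,d\sigma\\
&=c_F1_{\fm=\fn}\int_{F_\infty}f(\un(x))\psi(x)\,dx+\sum_{\xi:\ \fa\mid\fc_\xi}\frac{S_\xi(\fm,\fn)}{\sqrt{mn}}O_\xi(f).
\end{split}
\end{equation}
The sum is over those $\xi\in F^\times$ for which $\xi\fm\fn\fd^{-2}$ is the square of an integral ideal $\fc_\xi$, and
\[
O_\xi(f)=\iint_{F_\infty^2}f\Big(\un(-x)\begin{pmatrix}&-1\\ \xi&\end{pmatrix}\un(x')\Big)\psi(x'-x)\,dx\,dx'.
\]
The Kloosterman sum $S_\xi$ does not depend on $\fa$ or $f$. It satisfies Weil's bound \cite{BM}
\[
S_\xi(\fm,\fn)\ll\Nm((\fm,\fn,\fc_\xi))^{1/2}c_\xi^{1/2+\eps}.
\]
If the argument of $f$ in $O_\xi$ is written as $\un(x'')\ua(y)\bar\un(z)$, then
\begin{equation}\label{coord}
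x''=-x-(\xi x')^{-1},\qquad z=1/x',\qquad z^2/y=\xi .
\end{equation}

Let $\bT=(T_v)_{v\mid\infty}$ with $T_v\ge1$, and put $|\bT|=\prod T_v^{[F_v:\mathbb R]}$. We say that $f$ has \emph{type $\bT$} if
\[
f(\un(x)\ua(y)\bar\un(z))=\alpha(x,y,\bT z),
\]
with $\alpha$ smooth and supported in a fixed compact subset of $F_\infty\times F_\infty^\times\times F_\infty$. We write $\mathcal S(f)$ for a $C^k$-norm of $\alpha$ of sufficiently high order. The next two lemmas are proved in Section \ref{local}.

\begin{lemma}\label{arch}
\begin{enumerate}
\item[(a)] If $f$ has type $\bT$, then for every $A$,
\[
J_\sigma(f)\ll_A\mathcal S(f)\,|\bT|^{-1}\prod_v(1+|\Lambda_v|/T_v)^{-A}.
\]
\item[(b)] There is $f_\bT$ of type $\bT$, with $\mathcal S(f_\bT)\ll1$, such that $J_\sigma(f_\bT)\ge0$ for all $\sigma$, and $J_\sigma(f_\bT)\gg|\bT|^{-1}$ if $|\Lambda_v|\le T_v$ for all $v$.
\end{enumerate}
\end{lemma}

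\begin{lemma}\label{old}
\begin{enumerate}
\item[(a)] If $\fc(\sigma)\mid\fa$, then
\[
\Big|\sum_\fn b_\fn\lambda_\sigma(\fn)\Big|^2\le Q_{\sigma,\fa}(b)\ll a^\eps\sum_{\fe\mid\fa\fc(\sigma)^{-1}}e\,\Big|\sum_\fn b_{\fe\fn}\lambda_\sigma(\fn)\Big|^2 .
\]
\item[(b)] Let $\sigma$ be unramified and tempered at all finite places. Then $R_{\sigma,\fa}(\fm,\fn)=\prod_\fp R_{\fp,j}(i,i')$, where $j,i,i'$ are the valuations of $\fa,\fm,\fn$ at $\fp$. We have $R_{\fp,0}(0,0)=1$ and, uniformly in $j$,
\[
R_{\fp,j}(0,0)=1+O(p^{-1}),\qquad R_{\fp,j}(i,i')\ll(i+1)(i'+1)p^{\min(i,i')}.
\]
\end{enumerate}
\end{lemma}

We use the following notation for an average at level $\fa$:
\[
\EE_\fa[\Phi]=\frac1a\int_{\fc(\sigma)\mid\fa}\Phi(\sigma)\,C_\infty(\sigma)^{-10}\,d\sigma .
\]

\begin{lemma}\label{weil}
If $b$ is supported on ideals coprime to $\fa$ of norm at most $N$, then
\[
\EE_\fa\Big[\Big|\sum_\fn b_\fn\lambda_\sigma(\fn)\Big|^2\Big]\ll(aN)^\eps\Big(\|b\|_2^2+\frac{N^{1/2}}a\|b\|_1^2\Big).
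\]
In particular $\EE_\fa[\lambda_\sigma(\fq)^2]\ll(aq)^\eps(1+q^{1/2}/a)$ for $(\fa,\fq)=1$.
\end{lemma}

\begin{proof}
By \eqref{coord}, $O_\xi(f_\bT)$ vanishes unless $|\xi|_v\ll1$ for all $v\mid\infty$, and
$O_\xi(f_\bT)\ll|\xi|_\infty^{-1/2}\ll\sqrt{mn}/c_\xi$.
Thus $c_\xi\ll N$. By the unit theorem, each ideal $\fc_\xi$ arises from $O(N^\eps)$ such $\xi$. The sum over $\xi$ in \eqref{kuz} is therefore
\[
\ll N^\eps\sum_{\fa\mid\fc,\ c\ll N}c^{-1/2}\Nm((\fm,\fc))^{1/2}\ll N^{1/2+\eps}/a .
\]
Apply Lemmas \ref{arch}(b) and \ref{old}(a), and sum over dyadic $\bT$ with weight $|\bT|^{-9}$.
\end{proof}

\subsection{Regularized periods and triple products}\label{periods}
Eisenstein series in $\pi_i$ carry the normalizing factor $\zeta_F(1+2it_i)$, with a limit taken if $t_i=0$. Inner products are regularized as in \cite[\S4.3]{MV} and \cite[\S2.3]{Za}, and they remain $G(\mathbb A_F)$-invariant. Let $\Psi,\Psi'$ be finite sums of products of two vectors from $\pi_1\cup\pi_2$. Define $m_{\Psi,\Psi'}$ by requiring $m_{\Psi,\Psi'}(\sigma)\,d\sigma$ to be the Plancherel measure times
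\[
\sum_\phi\langle\Psi,\phi\rangle\langle\phi,\Psi'\rangle,
\]
where $\phi$ runs over an orthonormal basis of $\sigma$. Then $m_\Psi:=m_{\Psi,\Psi}\ge0$ and $|m_{\Psi,\Psi'}|^2\le m_\Psi m_{\Psi'}$. We use two known formulas.

The first is the regularized Plancherel formula (\cite[Proposition 4.3.8]{MV}, \cite[Theorem 2.8]{Za}). Suppose that the exponents of $\Psi$ and $\Psi'$ in the cusp are of the form $|\cdot|^w$, with $\Re w$ close to $1$ and $w\ne1$. Suppose also that those of $\Psi$ differ from those of $\Psi'$ and $\overline{\Psi'}$. Then
\begin{equation}\label{planch}
\langle\Psi,\Psi'\rangle=\int m_{\Psi,\Psi'}\,d\sigma+(\text{one-dimensional terms})+\langle\Psi,E(\Psi')\rangle+\langle E(\Psi),\Psi'\rangle .
\end{equation}
For a product $\Psi$ with a cuspidal factor, $E(\Psi)=0$. Otherwise $E(\Psi)$ is the sum of the four Eisenstein series formed from the product of the two constant terms.

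The second is the triple product formula (\cite{Ich}, \cite[\S4.4]{MV}; see \cite[Proposition 2.10]{Za}). Let $\phi_1\in\pi_i$ and $\phi_2\in\pi_j$ be pure tensors whose finite components are spherical unit vectors, and let $\Psi=\phi_1^\fa\phi_2$. Then $m_\Psi(\sigma)=0$ unless $\fc(\sigma)\mid\fa$, and
\begin{equation}\label{ichino}
m_\Psi(\sigma)\asymp a^{o(1)}\,|L(\sigma\otimes\pi_i\otimes\pi_j,\half)|\prod_{v\mid\fa\infty}I_v,
\end{equation}
\[
I_v=\sum_{\phi}\int_{G(F_v)}\langle g\phi_{1,v}^\fa,\phi_{1,v}^\fa\rangle\langle g\phi_{2,v},\phi_{2,v}\rangle\overline{\langle g\phi,\phi\rangle}\,dg .
\]
Here $\phi$ runs over an orthonormal basis of $\sigma_v$, or of its $\bK_0(\fa)$-fixed subspace if $v$ is finite. The Euler factors at $\fp\mid\fa$ are $\asymp1$, since $3\vartheta<1/2$, and have been absorbed in $a^{o(1)}$. If $\fp$ divides both $\fa$ and $\fc(\sigma)$ exactly once, then $I_\fp\asymp1/p$ \cite[\S4.3]{Za}. The exact evaluation quoted there extends to non-tempered Satake parameters by analytic continuation.

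\begin{remark}\label{quat}
Suppose $\pi_1,\pi_2$ are cuspidal and transfer to a quaternion algebra $D$ that is split at all finite places. We may then take the vectors and periods on $PD^\times$ instead of $G$. We identify each infinite-dimensional representation with its Jacquet--Langlands transfer $\sigma$, and put $m_\Psi(\sigma)=0$ for the other $\sigma$. Formulas \eqref{planch} and \eqref{ichino} still hold, and Section \ref{sym} covers this case too. At a place where $D$ ramifies, $\bK_v$ is the whole group.
\end{remark}

\section{Estimations on Average over the Level}

Given an ideal $\fr$, let $\fk_\sigma=\fc(\sigma)/(\fc(\sigma),\fr)$ and $C_\fr(\sigma)=k_\sigma C_\infty(\sigma)$. Thus $\fc(\sigma)\mid\fr\fk$ if and only if $\fk_\sigma\mid\fk$.

\begin{prop}\label{mean}
Let $\Pi$ be $1\boxplus1$, $\Ad\pi_i$ or $\pi_i\otimes\pi_i$, of degree $d=2,3$ or $4$. If $d>2$, assume $\omega(\fr)\ll1$. Let $X\ge1$ satisfy $(rX)^{d/2}\le rX^2$. Then for fixed $t\in\mathbb R$,
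\[
\int_{C_\fr(\sigma)\le X}\frac{|L(\sigma\otimes\Pi,\half+it)|^2}{r\,C_\fr(\sigma)}\,d\sigma\ll(rX)^\eps X .
\]
\end{prop}

Splitting $C_\infty(\sigma)$ into dyadic ranges, we obtain three consequences:
\begin{align}
\EE_\fa\big[|L(\sigma,\half+it)|^4\big]&\ll a^\eps,\label{m2}\\
\sum_{k\le4r}\EE_{\fr\fk}\big[|L(\sigma\otimes\Ad\pi_i,\half)|^2\big]&\ll r^{1+\eps}\qquad\text{if }\omega(\fr)\ll1,\label{m3}\\
\sum_{a\le X}\EE_\fa\big[|L(\sigma\otimes\pi_i\otimes\pi_i,\half)|^2\big]&\ll X^{1+\eps}.\label{m4}
\end{align}
The rest of this section proves the proposition. If $d=2$, read $1$ for $\omega$ throughout.

\subsection{A recursion}
Put $Z=2rX$, which we may assume large. Fix a small $\kappa>0$, and put $\eta=\kappa^2$ and $K=XZ^\kappa$. Define
\[
S(Y,\tau)=\sup_{\substack{1/2\le\Re s\le1/2+\eta\\|\Im s|\le\tau}}\ \int_{C_\fr(\sigma)\le Y}\frac{|L(\sigma\otimes\Pi,s)|^2}{r\,C_\fr(\sigma)}\,d\sigma .
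\]
We write $\lesssim$ for $\ll_\kappa Z^{O(\eta)}$, where the constant in $O(\eta)$ depends only on $F$. We shall show that
\begin{equation}\label{rec}
S(Y,\tau)\lesssim K+S(YZ^{-\kappa/2},\tau+3Z^\eta)\qquad(1\le Y\le X,\ \tau\ll_\kappa Z^\eta).
\end{equation}
Since $S(Y,\tau)=0$ for $Y<1$, at most $2/\kappa+1$ iterations give $S(X,|t|)\ll XZ^{O(\kappa)}$, which is the proposition. Below, a term is called negligible if it is $O(Z^{-100})$. All such claims follow from rapid decay, the convexity bound and the polynomial growth of $d\sigma$.

Let $\cE$ be the set of representations $\chi|\cdot|^{it}\boxplus\chi|\cdot|^{-it}$, where $\chi^2=1$, $\chi$ is unramified at the finite places, and $|t|\le\tau+5Z^\eta$. The measure of $\cE$ is $\lesssim1$, and so is its contribution to $S(Y,\tau)$.

Up to powers of $|\cdot|$, the characters occurring in $\Pi$ are of the above kind $\chi$. A cuspidal $\GL_2$ constituent of $\Pi$ has non-trivial quadratic central character. Hence, for $\sigma\notin\cE$, every pole of $L(\sigma\otimes\Pi,s)$ has $|\Im s|\ge\tau+4Z^\eta$.

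\subsection{Enlarging the level}
Cauchy's identity gives
\[
L(\sigma\otimes\Pi,s)=\sum_{(\fh,\fc(\sigma))=1}\ \sum_\fn\frac{\lambda_\Pi(\fn,\fh)\lambda_\sigma(\fn)}{(nh^2)^s},
\]
where $\lambda_\Pi(\fp^i,\fp^j)$ is the Schur polynomial of shape $(i+j,j)$ in the Satake parameters of $\Pi$. At most one of these parameters has modulus greater than $1$, and its modulus is at most $\omega(\fp)^2$. Hence
\begin{equation}\label{schur}
\lambda_\Pi(\fp^i,\fp^j)\ll(i+j+1)^{O(1)}\omega(\fp)^{2(i+j)} .
\end{equation}

Let $\sigma\notin\cE$ and $C_\fr(\sigma)\le Y$. The analytic conductor of $L(\sigma\otimes\Pi,s)$ is $\lesssim(rY)^d$. We apply the approximate functional equation \cite[Theorem 5.3]{IK}, whose polar terms are negligible. We insert a dyadic partition of unity in $n$, open the weight function by Mellin inversion, and use Cauchy--Schwarz. This gives
\begin{equation}\label{afe}
|L(\sigma\otimes\Pi,s)|^2\lesssim\sum_{\fh,N,V}\frac1h\int_{|u|\le\tau+Z^\eta}\Big|\sum_\fn b_\fn\lambda_\sigma(\fn)\Big|^2du,\qquad
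b_\fn=\frac{\lambda_\Pi(\fn,\fh)}{n^{1/2+iu}}V\Big(\frac nN\Big).
\end{equation}
Here $h,N\lesssim(rY)^{d/2}$ and $N$ is a power of $2$. The function $V$ is one of two test functions on $[\half,2]$ with bounded derivatives, independent of $\sigma$. The term $h=N=1$ absorbs the errors. By \eqref{omega}, $\|b\|_2^2\lesssim\omega(\fh)^4$.

Fix $w\in C_c^\infty(\mathbb R_{>0})$ with $w\ge0$ and $w(x)=w(1/x)$, and such that $w\ge1$ on $[1,2^{[F:\mathbb Q]}]$. Since $k_\sigma\le K$, we have
\[
\frac1{rk_\sigma}\lesssim\sum_{\fk_\sigma\mid\fk}\frac{w(k/K)}{\nu(\fr\fk)}.
\]
Cover the values of $1+|\Lambda_v|$ by dyadic $\bT$ with $|\bT|\ll Y$, and put $f=f_\bT$. By \eqref{afe}, \eqref{omega} and Lemmas \ref{arch}(b) and \ref{old}(a), the recursion \eqref{rec} follows from
\begin{equation}\label{goal}
\sum_\fk\frac{w(k/K)}{\nu(\fr\fk)}\int_{\sigma\notin\cE}J_\sigma(f)Q_{\sigma,\fr\fk}(b)\,d\sigma\lesssim\omega(\fh)^4\big(K+S(YZ^{-\kappa/2},\tau+3Z^\eta)\big).
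\end{equation}

\subsection{Exchanging the level}
Put $K^*=N/(rK)$. The assumption on $X$ gives
\begin{equation}\label{Kstar}
K^*\lesssim Y\,\frac{(rX)^{d/2-1}}{XZ^\kappa}\le YZ^{-\kappa}.
\end{equation}
Let $H(\un(x)\ua(y)\bar\un(z))=\Delta_F^{-1}|z^2/y|_\infty^{1/2}$. By \eqref{coord}, $\sqrt{mn}\,H$ equals $c_\xi$ on the orbit defining $O_\xi$. Passing to the complementary divisor gives
\[
\sum_{\fk:\ \fr\fk\mid\fc}w(k/K)=\sum_{\fk:\ \fr\fk\mid\fc}w\big(c/(rkK)\big).
\]
Comparing the geometric sides of \eqref{kuz}, we obtain
\begin{equation}\label{switch}
\sum_\fk w\Big(\frac kK\Big)\Delta_{\fr\fk}(\fm,\fn;f)=O(K)1_{\fm=\fn}+\sum_\fk\Delta_{\fr\fk}\Big(\fm,\fn;\,f\cdot w\Big(\frac{\sqrt{mn}\,H}{rkK}\Big)\Big).
\end{equation}
The test functions on the right are smooth. They vanish near every $\un(x)$, so they have no diagonal term. We multiply \eqref{switch} by $b_\fm\overline{b_\fn}$ and sum. The first term on the right contributes $\lesssim K\omega(\fh)^4$.

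Let $T_{\max}\asymp Z^{10}$ be a power of $2$. By a partition of unity in each $z_v$, write $f=\sum_{\bT'}f^{\bT'}$ with $T'_v\in\{1,2,4,\dots,T_{\max}\}$. On the support of $f^{\bT'}$ we have $|z_v|\asymp1/T'_v$ if $T_v'<T_{\max}$, and $|z_v|\ll1/T_{\max}$ otherwise. The piece $f^{\bT'}$ vanishes unless $T_v'\gg T_v$ for all $v$. So it has type $\bT'$, with bounded norms.

Call $\bT'$ \emph{regular} if all $T'_v<T_{\max}$. In that case $\sqrt{mn}\,H/(rK)\asymp K^*/|\bT'|$ on the support of $f^{\bT'}$. Only regular $\bT'$ with $k|\bT'|\asymp K^*$ contribute to the right side of \eqref{switch}.

\subsection{The polar Eisenstein terms}
The contributions of $\cE$ to the two sides of \eqref{switch} may be large, but they nearly cancel. For $\sigma\in\cE$ put
\[
U(x)=\sum_\fk\frac{R_{\sigma,\fr\fk}(\fm,\fn)}{\nu(\fr\fk)}\,w\Big(\frac kx\Big),\qquad\Gamma=\frac{\Nm((\fm,\fn))}r .
\]
Let $j_\fp,i,i'$ be the valuations of $\fr,\fm,\fn$ at $\fp$, and put $g_\fp(j)=R_{\fp,j}(i,i')p^j/\nu(\fp^j)$. Then
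\[
\sum_\fk\frac{R_{\sigma,\fr\fk}(\fm,\fn)}{\nu(\fr\fk)k^u}=\zeta_F(1+u)\cdot\frac1r\prod_\fp\Big(g_\fp(j_\fp)+\sum_{j\ge1}\frac{g_\fp(j_\fp+j)-g_\fp(j_\fp+j-1)}{p^{j(1+u)}}\Big).
\]
Let $\Re u\ge-1+\eta$. By Lemma \ref{old}(b), the factors with $\fp\nmid\fr\fm\fn$ are $1+O(p^{-1-\eta})$, and the function multiplying $\zeta_F(1+u)$ is holomorphic and $\lesssim\Gamma$. Mellin inversion and a contour shift give a constant $U_\infty\lesssim\Gamma$ such that
\[
(x\partial_x)^j\big(U(x)-U_\infty\big)\lesssim_j\Gamma x^{-1+\eta}\qquad(x>0,\ j\ge0).
\]
Since $w(x)=w(1/x)$, the contribution of $\sigma$ to the left side of \eqref{switch}, minus its contribution to the right side, is
\[
\big(U(K)-U_\infty\big)J_\sigma(f)-\sum_{\bT'}J_\sigma\Big(f^{\bT'}\cdot\Big(U\Big(\frac{\sqrt{mn}\,H}{rK}\Big)-U_\infty\Big)\Big).
\]
We apply Lemma \ref{arch}(a). The first term is $\lesssim\Gamma/K$. A regular $\bT'$ gives $\lesssim|\bT'|^{-1}\cdot\Gamma|\bT'|/K^*$. For the other $\bT'$, the function $U$ vanishes on the support, and we get $\lesssim\Gamma/T_{\max}\le\Gamma/K^*$.

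Finally $\sum|b_\fm b_\fn|\,\Nm((\fm,\fn))\lesssim N\|b\|_2^2$. So the net contribution of $\cE$ is
\[
\lesssim\frac Nr\Big(\frac1K+\frac1{K^*}\Big)\|b\|_2^2=(K^*+K)\|b\|_2^2\lesssim K\omega(\fh)^4 .
\]

\subsection{The remaining dual terms}
Consider $\sigma\notin\cE$ on the right of \eqref{switch}, and fix a regular $\bT'$ and $\fk$ with $k|\bT'|\asymp K^*$. Separate the variables in $w$ by Mellin inversion on the imaginary axis. The function $f^{\bT'}H^{-iy}$ has type $\bT'$, with norms polynomial in $y$. By Lemma \ref{arch}(a), we may restrict to $|y|\le Z^\eta$ and $|\Lambda_v|\le T'_vZ^\eta$ at negligible cost. By \eqref{Kstar}, the remaining $\sigma$ satisfy
\begin{equation}\label{small}
C_\fr(\sigma)\le YZ^{-\kappa/2},\qquad\frac1{\nu(\fr\fk)|\bT'|}\lesssim\frac1{rC_\fr(\sigma)}\cdot\frac{k_\sigma}k,
\end{equation}
provided $\kappa$ is small enough. By Cauchy--Schwarz, the sum over $\fm,\fn$ is at most $\sum_\pm Q_{\sigma,\fr\fk}(b_\fn n^{\pm iy/2})$. We bound this by Lemma \ref{old}(a).

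For $\Re s\ge\half+\eta$ we have
\[
\sum_\fn\frac{\lambda_\Pi(\fe\fn,\fh)\lambda_\sigma(\fn)}{n^s}=L(\sigma\otimes\Pi,s)\,\mathcal Z(s),\qquad \mathcal Z(s)\lesssim\omega(\fe\fh)^2,
\]
with $\mathcal Z$ holomorphic. Indeed, at $\fp\mid\fe\fh$ this follows from \eqref{schur} and $3\vartheta<1/2$. At $\fp\nmid\fe\fh$, the local factor of $\mathcal Z$ is $1$ if $\sigma$ is ramified. Otherwise it is
\[
1-\sum_{j=2}^d(-1)^j\,\mathrm e_j\,\lambda_\sigma(\fp^{j-2})p^{-js}=1+O\big(\omega(\fp)^2p^{-1-2\eta}\big),
\]
where $\mathrm e_j$ is the $j$th elementary symmetric function of the Satake parameters of $\Pi$.

Apply Mellin inversion to $V$ and move the contour to $\Re s=\half+\eta$. The residues are negligible because $\sigma\notin\cE$. Up to a negligible error,
\[
Q_{\sigma,\fr\fk}(b_\fn n^{\pm iy/2})\lesssim\omega(\fh)^4\,\omega(\fr\fk\fk_\sigma^{-1})^4\int_{|t|\le\tau+3Z^\eta}|L(\sigma\otimes\Pi,\half+\eta+it)|^2\,dt .
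\]
By \eqref{omega}, the sum of $\omega(\fr\fk\fk_\sigma^{-1})^4k_\sigma/k$ over the relevant multiples $\fk$ of $\fk_\sigma$ is $\lesssim1$. There are $\lesssim1$ choices of $\bT'$. In view of \eqref{small}, these terms contribute $\lesssim\omega(\fh)^4S(YZ^{-\kappa/2},\tau+3Z^\eta)$. This proves \eqref{goal}, and with it Proposition \ref{mean}. \qed

\section{A Symmetric Period}\label{sym}

Let $g\in G(F_\infty)$, and let $\|g\|\ge1$ be its norm in the adjoint representation. In this section each $\phi_j$ is $\varphi$ or $g\varphi$, where $\varphi$ or $\overline\varphi$ belongs to $\BB_1\cup\BB_2$. The Sobolev norms of the Archimedean components of the $\phi_j$ are polynomial in $\|g\|$. We write $B$ for a large constant independent of $\eps$.

\subsection{The spectral weights}

\begin{lemma}\label{weights}
Let $\phi_1,\phi_2\in\pi_i$ and $\Psi=\phi_1^\fa\phi_2$. For every $A$,
\begin{gather}
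m_\Psi(\sigma)\ll_A\|g\|^{O_A(1)}a^{-1+\eps}\omega(\fa)^8\,|L(\sigma\otimes\pi_i\otimes\pi_i,\half)|\,C_\infty(\sigma)^{-A},\label{point}\\
\int m_\Psi(\sigma)\,C_\infty(\sigma)\,d\sigma\ll\|g\|^Ba^\eps .\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is \eqref{ichino} combined with Lemma \ref{Iv} below. If $\pi_i$ is Eisenstein, it holds without the factor $\omega(\fa)^8$, and
\begin{equation}\label{fact}
|L(\sigma\otimes\pi_i\otimes\pi_i,\half)|=|L(\sigma,\half)|^2\,|L(\sigma,\half+2it_i)|^2 .
\end{equation}
So \eqref{mass} follows from \eqref{m2}. If $\pi_i$ is cuspidal, then $\Psi$ and its derivatives of fixed order are bounded by a power of $\|g\|$, uniformly in $\fa$. So \eqref{mass} follows from Bessel's inequality.
\end{proof}

\subsection{The symmetric relation}
Put $\GG(\Psi,\Psi';\fb)=\int\Omega_\sigma(\fb)\,m_{\Psi,\Psi'}(\sigma)\,d\sigma$. We need the reciprocity of \cite{Za} for arbitrary ideals and without temperedness. The proof follows \cite[\S\S3--4]{Za} and \cite[\S5.2]{MV}.

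\begin{prop}\label{recip}
For coprime $\fa,\fb$,
\[
\GG(\phi_1^\fa\phi_2,\phi_3^\fa\phi_4;\fb)-\GG(\phi_1^\fb\overline{\phi}_3,\overline{\phi}{}_2^{\,\fb}\phi_4;\fa)\ll\|g\|^B(ab)^\eps\Big(\frac{\omega(\fa)^3}a+\frac{\omega(\fb)^3}b\Big).
\]
\end{prop}

\begin{proof}
Let $\Psi=\phi_1^\fa\phi_2$ and $\Psi'=\phi_3^\fa\phi_4$. Then
\[
\langle\Psi^\fb,\Psi'\rangle=\big\langle(\phi_1^\fb\overline\phi_3)^\fa,\overline\phi{}_2^{\,\fb}\phi_4\big\rangle .
\]
By symmetry it suffices to prove
\begin{equation}\label{degen}
\langle\Psi^\fb,\Psi'\rangle-\GG(\Psi,\Psi';\fb)\ll\|g\|^B(ab)^{O(\eps)}\omega(\fa)^3/a .
\end{equation}
Shift the parameters of $\phi_1,\phi_2,\overline\phi_3,\overline\phi_4$ by $s,2s,4s,8s$ respectively, leaving cusp forms unchanged. Both terms on the left of \eqref{degen} are holomorphic in a fixed disc around $s=0$, as in \cite[\S3.1.1]{Za}. By the maximum principle we may take $|s|=\eps$. Then \eqref{planch} applies, and its generic part is $\GG(\Psi,\Psi';\fb)$.

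The one-dimensional terms vanish by invariance unless all four forms are cuspidal. In that case they come from finitely many characters $\chi$ of the group, all unramified at the finite places. We have
\[
\langle\phi_1^\fa\phi_2,\chi\rangle\ll|\Omega_{\pi_i}(\fa)|\ll a^{-1/2+\eps}\omega(\fa)\qquad(\phi_1\in\pi_i),
\]
and similarly for $\Psi'$. This is acceptable.

The term $\langle\Psi^\fb,E(\Psi')\rangle$ is zero or a sum of four integrals against Eisenstein series of exponent $|\cdot|^w$, with $\Re w=1+O(\eps)$. The translation by $\fb$ multiplies each of them by a spherical function of size $O(b^{O(\eps)})$. Each integral unfolds to a product of local Rankin--Selberg integrals \cite[\S3.2]{Za}
\[
\int_{\un(F_v)\backslash G(F_v)}(W_1f_3)^\fa\,W_2f_4 .
\]
Here $W_1,W_2$ are the Whittaker functions of $\phi_1,\phi_2$ for $\psi,\overline\psi$. The sections $f_3,f_4$ come from the constant terms of $\overline\phi_3,\overline\phi_4$.

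The finite places prime to $\fa$ give a fixed ratio of $L$-functions with the Euler factors at $\fa$ removed. It is evaluated at distance $\gg\eps$ from its poles, so it is $O(a^\eps)$. The Archimedean integrals converge absolutely and are bounded by Sobolev norms, hence by $O(\|g\|^B)$. The places dividing $\fa$ give $O(a^{-1+O(\eps)}\omega(\fa)^3)$, by Lemma \ref{RSloc} below with $\varrho=\omega(\fp)p^{O(\eps)}$. The term $\langle E(\Psi)^\fb,\Psi'\rangle$ is treated in the same way.
\end{proof}

Define
\[
\Psi_{1,\fl}=\sum_{\varphi\in\BB_1}\overline\varphi^{\,\fl}\varphi,\qquad
\Psi_{2,\fl}=\sum_{\varphi\in\BB_2}\varphi^\fl\overline\varphi,\qquad m_{i,\fl}=m_{\Psi_{i,\fl}},
\]
\[
\DD(\fl)=\int|\lambda_\sigma(\fq)|\,(m_{1,\fl}\,m_{2,\fl})^{1/2}\,d\sigma .
\]
Apply Proposition \ref{recip} with $\fa=\fq$, $\phi_1=\phi_3=\varphi_2$ and $\phi_2=\phi_4=\varphi_1$, and sum over $\varphi_i\in\BB_i$. We have $|\Omega_\sigma(\fq)|\le q^{-1/2}|\lambda_\sigma(\fq)|$ and $\omega(\fq)^3\le q^{1/2}$. Hence \eqref{hecke} gives
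\begin{equation}\label{MD}
\MM(\fq,\fl)\ll(q\ell)^\eps\Big(\frac{q\,\omega(\fl)^3}{\ell^{1/2}}+(q\ell)^{1/2}\Big(1+\sum_{\fe^2\mid\fl}\frac{\DD(\fl\fe^{-2})}{e^2}\Big)\Big).
\end{equation}
By \eqref{mass} we always have
\begin{equation}\label{Dtriv}
\DD(\fl)\ll q^{\vartheta+\eps}\ell^\eps .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{point}, Cauchy--Schwarz and Lemma \ref{weil},
\[
\ell\,\omega(\fl)^{-16}\DD(\fl)^2\ll(q\ell)^\eps(\ell+q^{1/2})\sum_{i=1,2}\EE_\fl\big[|L(\sigma\otimes\pi_i\otimes\pi_i,\half)|^2\big].
\]
By \eqref{m4}, the sum of this over $\ell\le X$ is $\ll(qX)^\eps(X^2+q^{1/2}X)$. Squaring \eqref{MD} and summing, we obtain the bound $(qX)^\eps(q^2+qX^2+q^{3/2}X)$. The last term is the geometric mean of the first two. \qed

\subsection{One more factor at square levels}
From now on $\BB_i$ corresponds to an orthonormal basis of a $\bK_\infty$-stable subspace of $\pi_{i,\infty}$. Then $\Psi_{i,\fl}$ is $\bK_\infty$-invariant. Put
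\[
\Av\Phi(\fl)=P^{-2}\sum_{\fp_1\ne\fp_2\in\PP(P)}\Phi(\fp_1^2\fp_2^2).
\]
Recall that $L(\sigma,\half)\ge0$. This is Guo's theorem \cite{Guo} for cuspidal $\sigma$, and is clear for Eisenstein $\sigma$. By \eqref{point}, $m_{i,\fl}(\sigma)=0$ whenever $L(\sigma,\half)=0$.

\begin{prop}\label{fifth}
For $i=1,2$ we have $\displaystyle\Av\int L(\sigma,\half)\,m_{i,\fl}(\sigma)\,d\sigma\ll P^\eps$.
\end{prop}

\begin{proof}
Write $\Psi=\Psi_{i,\fl}$ and $m_\fl=m_{i,\fl}$.

\emph{Twists.} Only $\sigma$ with a $\bK_\infty$-fixed vector occur, and $m_{g\Psi,\Psi}(\sigma)=\Omega_\sigma(g)m_\fl(\sigma)$, where $\Omega_\sigma(g)$ is the Archimedean spherical function. Let $(\fn,\fl)=1$. Proposition \ref{recip} gives
\[
\int\Omega_\sigma(g)\Omega_\sigma(\fn)m_\fl\,d\sigma=\sum_{\Psi'}\int\Omega_\sigma(\fl)m_{\Psi'}\,d\sigma+O\Big(\|g\|^B(nP)^\eps\Big(\frac{\omega(\fn)^3}n+\frac1{P^4}\Big)\Big).
\]
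Here $\Psi'$ runs over $O(1)$ products $\phi_1^\fn\phi_2$ that do not depend on $\fl$. We have $\Omega_\sigma(\fp^2)\ll(1+\lambda_\sigma(\fp)^2)/p$. So \eqref{RS} gives
\[
\Av1_{(\fl,\fn)=1}|\Omega_\sigma(\fl)|\ll P^{-2}(PC(\sigma))^\eps .
\]
Using \eqref{mass} and \eqref{hecke}, we find
\begin{equation}\label{twist}
\Av1_{(\fl,\fn)=1}\Big|\int\Omega_\sigma(g)\frac{\lambda_\sigma(\fn)}{n^{1/2}}m_\fl\,d\sigma\Big|\ll\|g\|^B(nP)^\eps\Big(\frac{\omega(\fn)^3}n+\frac1{P^2}\Big).
\end{equation}

\emph{An approximate functional equation.} At each split infinite place, write $\sigma_v=|\cdot|^{it_v}\boxplus|\cdot|^{-it_v}$. At a place where $D$ ramifies, $\sigma_v$ is the discrete series of weight $2$, and its gamma factor is fixed. With $v$ running over the split infinite places, put
\[
\mathcal G_u(\sigma)=\prod_v(t_v^2+J^2)^{-M}\prod_{j=0}^J\prod_{\pm,\pm}(\half+j\pm u\pm it_v),\qquad
\mathcal H_u=\mathcal G_u\cdot\Big(1+\frac{L_\infty(\sigma,\frac12+u)}{L_\infty(\sigma,\frac12-u)}\Big).
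\]
We choose $J$ large in terms of $B$, and then $M$ large in terms of $J$. The function $\mathcal G_u$ is even in $u$, and $\mathcal G_0(\sigma)\gg C_\infty(\sigma)^{-M}$.

Let $\Re u=\eps$. The polynomial factor cancels the poles of the gamma factors in $|\Im t_v|\le J-1$. In this region $\mathcal H_u$ is holomorphic, even in each $t_v$, and $\ll\exp(O(|u|))\prod_v(1+|t_v|)^{-10}$. Inversion of the spherical transform therefore gives
\begin{equation}\label{kernel}
\mathcal H_u(\sigma)=\int k_u(g)\Omega_\sigma(g)\,dg,\qquad\int|k_u(g)|\,\|g\|^B\,dg\ll\exp(O(|u|)).
\end{equation}
For every $\sigma$ in the support of $m_\fl$, define
\[
\mathcal D_\fl(\sigma)=\frac1{2\pi i}\int_{(\eps)}\mathcal H_u(\sigma)\sum_{\substack{n\le P^{2+\eps}\\(\fn,\fl)=1}}\frac{\lambda_\sigma(\fn)}{n^{1/2+u}}\,(\Delta_F\ell^{1/2})^u\exp(u^2)\frac{du}u .
\]
Suppose $\fc(\sigma)=\fl$. Then $L(\sigma,s)$ is entire and has trivial Euler factors at $\fp_1,\fp_2$. Its root number is $1$, because $L(\sigma,\half)\ne0$. Integrate
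\[
L(\sigma,\half+u)(\Delta_F\ell^{1/2})^u\mathcal G_u(\sigma)\exp(u^2)/u
\]
along a vertical line, and use the functional equation. This gives
\begin{equation}\label{LD}
\mathcal G_0(\sigma)L(\sigma,\half)=\mathcal D_\fl(\sigma)+O\big(P^{-100}C_\infty(\sigma)^{O_\eps(1)}\big).
\end{equation}
On the other hand, \eqref{twist}, \eqref{kernel} and \eqref{omega} give
\begin{equation}\label{full}
\Av\Big|\int\mathcal D_\fl\,m_\fl\,d\sigma\Big|\ll P^{O(\eps)}\sum_{n\le P^{2+\eps}}\Big(\frac{\omega(\fn)^3}n+\frac1{P^2}\Big)\ll P^{O(\eps)}.
\end{equation}

\emph{Smaller conductors.} If $\fc(\sigma)\ne\fl$, then $\fc(\sigma)$ divides $\fa=\fp_1\fp_2^2$ or $\fa=\fp_1^2\fp_2$, and $a\asymp P^3$. Lemma \ref{weil} and \eqref{m2} give $\EE_\fa[|\mathcal D_\fl|^2+L(\sigma,\half)^2]\ll P^{O(\eps)}$. By \eqref{point}, Cauchy--Schwarz and \eqref{m4},
\[
\Av\int_{\fc(\sigma)\ne\fl}\big(|\mathcal D_\fl|+L(\sigma,\half)\big)m_\fl\,d\sigma\ll P^{-1+O(\eps)}\big(P^{-2}\cdot P^3\big)^{1/2}\ll1 .
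\]
Together with \eqref{LD} and \eqref{full}, this yields $\Av\int\mathcal G_0L(\sigma,\half)m_\fl\,d\sigma\ll P^{O(\eps)}$. The integrand is non-negative. We have $\mathcal G_0\gg P^{-M\eps}$ when $C_\infty(\sigma)\le P^\eps$, and the other $\sigma$ contribute $O(1)$ by \eqref{point}. So the factor $\mathcal G_0$ may be removed.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\subsection{Choice of vectors}
Let $\pi$ be as in Theorem \ref{T2}, and put $\mathcal L=|L(\pi\otimes\pi_1\otimes\pi_2,\half)|$. We may assume that $\mathcal L\ne0$ and that $q$ is large.

Suppose first that $\pi_1,\pi_2$ are cuspidal. By the theorem of Harris and Kudla \cite{HK}, the trilinear period is non-zero on the transfers of $\pi,\pi_1,\pi_2$ to some quaternion algebra $D$. This algebra is split at all finite places, because $\pi_1$ is unramified there. We work on $PD^\times$, as in Remark \ref{quat}. If some $\pi_i$ is Eisenstein, we work on $G$.

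Let $v\mid\infty$. If all three local representations are discrete series, then $I_v$ is not identically zero by the choice of $D$, and there are only finitely many possible $\pi_v$. Otherwise the integral of matrix coefficients is a product of two non-zero local Rankin--Selberg functionals, by \cite[Lemma 3.4.2]{MV} and analytic continuation. It is continuous in the parameter of $\pi_v$, which lies in a compact set depending on $T$.

Hence, if the $\BB_i$ span enough $\bK_\infty$-types in terms of $T$, the sum of $\prod_{v\mid\infty}I_v$ over $\BB_1\times\BB_2$ is $\gg_T1$. By \eqref{defM} and \eqref{ichino}, there is then a positive measure $\mu$ with
\begin{equation}\label{atom}
\MM(\fq,\fl)=\int\lambda_\sigma(\fl)\,d\mu(\sigma),\qquad\mu(\{\pi\})\gg q^{-\eps}\mathcal L .
\end{equation}

\subsection{The amplification method}
Let $q^{1/8}\le P\ll q^{1/4}$. Let $\PP$ be $\PP(P)$ with the $O(1)$ prime divisors of $\fq$ removed, and restrict $\Av$ to $\fp_1,\fp_2\in\PP$. Put
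\[
\Sigma=\sum_{\fp\in\PP}\lambda_\pi(\fp)^2 .
\]
Integrate $(\sum_{\fp\in\PP}\lambda_\pi(\fp)\lambda_\sigma(\fp))^2$ against $\mu$. The Hecke relations, Cauchy--Schwarz and Theorem \ref{T1} give
\[
\Sigma^2\mu(\{\pi\})\le\Sigma\,\MM(\fq,1)+\sum_{\fp_1,\fp_2\in\PP}\lambda_\pi(\fp_1)\lambda_\pi(\fp_2)\MM(\fq,\fp_1\fp_2)\ll\Sigma\,q^\eps(q+q^{1/2}P^2).
\]
Therefore
\begin{equation}\label{amp1}
\mathcal L\ll q^{1+\eps}/P\qquad\text{if }\Sigma\ge|\PP|/2 .
\end{equation}

If $\Sigma<|\PP|/2$, then $\sum_{\fp\in\PP}\lambda_\pi(\fp^2)=\Sigma-|\PP|<-|\PP|/2$. In this case we integrate
\[
\Big(\sum_{\fp\in\PP}\lambda_\sigma(\fp^2)\Big)^2=\sum_\fp\big(1+\lambda_\sigma(\fp^2)+\lambda_\sigma(\fp^4)\big)+\sum_{\fp_1\ne\fp_2}\lambda_\sigma(\fp_1^2\fp_2^2)
\]
and apply \eqref{MD}. We use \eqref{Dtriv} for every term other than $\DD(\fp_1^2\fp_2^2)$. Since $q^\vartheta\le P$, the result is
\begin{equation}\label{amp2}
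\mathcal L\ll q^\eps\Big(\frac qP+q^{1/2}P^2\big(1+\Av\DD(\fl)\big)\Big).
\end{equation}
By \eqref{amp1}, this holds for every $\pi$.

\begin{proof}[Proof of Theorem \ref{T2}]
Write $L_0=L(\sigma,\half)$ and $\lambda=|\lambda_\sigma(\fq)|$. By Cauchy--Schwarz and Proposition \ref{fifth} for $i=1$,
\[
\big(\Av\DD(\fl)\big)^2\ll P^\eps\,\mathcal I,\qquad\mathcal I=\Av\int_{L_0\ne0}\lambda^2\,\frac{m_{2,\fl}}{L_0}\,d\sigma .
\]
Since $\ell\ge P^4\ge q^{1/2}$, Lemma \ref{weil} and \eqref{RS} give
\begin{equation}\label{lam}
\EE_\fl[\lambda^j]\ll q^{(j-2)\vartheta+\eps}\qquad(j\ge2).
\end{equation}

If $\pi_2$ is cuspidal, then \eqref{point} gives
\begin{align*}
\mathcal I&\ll P^\eps\Av\EE_\fl\big[\lambda^2|L(\sigma\otimes\Ad\pi_2,\half)|\big]\\
&\le P^\eps\big(\Av\EE_\fl[\lambda^4]\big)^{1/2}\big(\Av\EE_\fl[|L(\sigma\otimes\Ad\pi_2,\half)|^2]\big)^{1/2}.
\end{align*}
By \eqref{m3} with $\fr=\fp_1^2$, the last average is $\ll P^{-2}\cdot P\cdot P^{2+\eps}$. Hence $\mathcal I\ll q^{\vartheta+\eps}P^{1/2}$.

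If $\pi_2$ is Eisenstein, write $m_{2,\fl}/L_0=(L_0m_{2,\fl})^{1/3}(m_{2,\fl}/L_0^2)^{2/3}$. H\"older's inequality, Proposition \ref{fifth} for $i=2$, \eqref{point} and \eqref{fact} give
\[
\mathcal I\ll P^\eps\big(\Av\EE_\fl[\lambda^3|L(\sigma,\half+2it_2)|^2]\big)^{2/3}\ll q^{4\vartheta/3+\eps}.
\]
The last step uses Cauchy--Schwarz, \eqref{m2} and \eqref{lam} with $j=6$.

If $\pi_2=1\boxplus1$, write instead $m_{2,\fl}/L_0=(L_0m_{2,\fl})^{3/5}(m_{2,\fl}/L_0^4)^{2/5}$. In the same way,
\[
\mathcal I\ll P^\eps\big(\Av\EE_\fl[\lambda^5]\big)^{2/5}\ll q^{6\vartheta/5+\eps}.
\]

Up to a factor $q^\eps$, the second term of \eqref{amp2} is thus at most
\[
q^{1/2+\vartheta/2}P^{9/4},\qquad q^{1/2+2\vartheta/3}P^2,\qquad q^{1/2+3\vartheta/5}P^2
\]
in the three cases. Each of these equals $q/P$ for $P=q^\delta$, with $\delta$ as in the theorem. In each case $1/8<\delta<1/4$, so this choice is allowed.

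For (a), take $\pi_2=|\cdot|^{it}\boxplus|\cdot|^{-it}$. For (b), take $\pi_1=|\cdot|^{it}\boxplus|\cdot|^{-it}$ and $\pi_2=1\boxplus1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Q$ be the power of $2$ with $Q/2<q\le Q$, and take $P=Q^{1/4}$. Call $\pi$ exceptional if $\Sigma<|\PP|/2$. For the other $\pi$, \eqref{amp1} is the required bound. We count the exceptional $\pi$ by Linnik's argument, as in \cite{DK}.

The large sieve of Thorner and Zaman \cite[Theorem 1.1]{TZ} provides a constant $A_0$ such that
\[
\sum_{\Pi}\Big|\sum_{\substack{n\le N\\(\fn,\fc(\Pi))=1}}b_\fn\lambda_\Pi(\fn)\Big|^2\ll(NR)^\eps(N+R^{A_0})\|b\|_2^2 .
\]
Here $\Pi$ runs over the cuspidal representations of $\PGL_3(\mathbb A_F)$ of analytic conductor at most $R$.

Since $\pi$ is special at the primes dividing $\fq$, it is not dihedral. So $\Pi=\Ad\pi$ is cuspidal, of analytic conductor $O_T(Q^2)$. It determines $\pi$ up to a quadratic twist \cite[Theorem 4.1.2]{Ra}. Only the $O(1)$ twists unramified at the finite places keep the conductor squarefree.

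If $\pi$ is exceptional, then $\lambda_\Pi(\fp)=\lambda_\pi(\fp)^2-1$ satisfies
\[
\Big|\sum_{\fp\in\PP}\lambda_\Pi(\fp)\Big|\ge\frac{|\PP|}2,\qquad\sum_{\fp\in\PP}|\lambda_\Pi(\fp)|\le2|\PP|,\qquad\lambda_\Pi(\fp)\ll P^{2\vartheta}.
\]
Fix an integer $k\ge8A_0$, and let $b$ be the indicator function of products of $k$ distinct primes of $\PP(P)$. In the $k$th power of the first sum, the terms with a repeated prime contribute $O(P^{2\vartheta}|\PP|^{k-1})$. So the inner sum in the large sieve has modulus $\gg|\PP|^k$. The number of exceptional $\pi$ with $Q/2<q\le Q$ is therefore $\ll Q^\eps(P/|\PP|)^k\ll Q^{2\eps}$. Summing over dyadic $Q$ completes the proof.
\end{proof}

\section{Local Computations}\label{local}

\subsection{Archimedean test functions}
The construction in part (b) is a form of the analytic newvectors of \cite{JN}; see also \cite[\S3.7]{MV}.

\begin{proof}[Proof of Lemma \ref{arch}]
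Put $\beta(y,z)=|y|^{-1}\int\alpha(x,y,z)\psi(x)\,dx$. Then
\[
(\sigma(f)W)(1)=\iint\beta(y,\bT z)W(\ua(y)\bar\un(z))\,d^\times y\,dz=\langle W,V\rangle,\quad
V=\int\sigma(\bar\un(-z))\overline{\beta(\cdot,\bT z)}\,dz .
\]
Hence $J_\sigma(f)=\overline{V(1)}$. By unitarity, $\|V\|\ll\mathcal S(f)|\bT|^{-1}$. The vector $\sigma(\ua(t))V$ has the same form as $V$, with $\beta$ replaced by $|t|\beta(ty,tz)$. So its derivatives at $t=1$ obey the same bound. Sobolev's inequality on $F_\infty^\times$ gives $V(1)\ll\mathcal S(f)|\bT|^{-1}$.

The function $W(\ua(y)\bar\un(z))$ satisfies the Casimir equation
\begin{equation}\label{cas}
\Lambda_vW=\big((y_v\partial_{y_v})^2-y_v\partial_{y_v}+c_v\,y_v\partial_{z_v}\big)W,
\end{equation}
with a constant $c_v\ne0$. At a complex place the derivatives are holomorphic, and there is a similar antiholomorphic equation with $\overline{\Lambda_v}$. Integration by parts shows that $\Lambda_vT_v^{-1}J_\sigma(f)$ has the same form as $J_\sigma(f)$, with a new $\beta$ of norms $O(\mathcal S(f))$. Iterating proves (a).

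For (b), let $f_0$ have type $\bT$ with $\alpha=\alpha_1(x)|y|\alpha_2(y)\alpha_3(z)$. Here $\alpha_1,\alpha_2,\alpha_3$ are non-negative bump functions supported close to $0,1,0$. The associated vector is a fixed non-zero multiple of
\[
V_0=\int\alpha_3(\bT z)\,\sigma(\bar\un(-z))\alpha_2\,dz .
\]
Equation \eqref{cas} gives the action of the Lie algebra of $\bar\un$ on $\alpha_2$. It shows that
\[
\|\sigma(\bar\un(z))\alpha_2-\alpha_2\|\ll\sum_v|z_v|(1+|\Lambda_v|).
\]
If the support of $\alpha_3$ is small enough, it follows that $\|V_0\|\gg|\bT|^{-1}$ whenever all $|\Lambda_v|\le T_v$.

Take $f_\bT=|\bT|\,f_0*f_0^*$. Then $J_\sigma(f_\bT)$ is a fixed positive multiple of $|\bT|\,\|V_0\|^2$. Finally,
\[
\bar\un(z)\un(x)=\un\Big(\frac x{1+xz}\Big)\ua\big((1+xz)^{-2}\big)\bar\un\Big(\frac z{1+xz}\Big).
\]
So multiplication and inversion near the identity are smooth in the coordinates $(x,y,\bT z)$, uniformly in $\bT$. In these coordinates the Haar measure is $|\bT|^{-1}$ times a fixed smooth measure. Hence $f_\bT$ has type $\bT$, with bounded norms.
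\end{proof}

\subsection{Oldvectors}
At a finite place we may conjugate by $\ua(\varpi_\fd)$, and so assume that $\psi$ is unramified.

\begin{proof}[Proof of Lemma \ref{old}]
Work at a prime $\fp$, where $\fa$ and $\fc(\sigma)$ have valuations $j$ and $j_0$. The map $W\mapsto\sum_{i\ge0}W(\ua(\varpi^i))z^i$ embeds the $\bK_0(\fp^j)$-fixed vectors isometrically in $L^2$ of the unit circle. The newvector maps to $1/\Theta(z)$, where
\[
\Theta(z)=1-\lambda_\sigma(\fp)p^{-1/2}z+1_{j_0=0}\,p^{-1}z^2 .
\]
By newvector theory, the image has the basis $z^h/\Theta$ with $0\le h\le j-j_0$. The $h$th vector has $\rho(\fp^i)=p^{h/2}\lambda_\sigma(\fp^{i-h})$, which is zero for $i<h$. Since $|\Theta|\asymp1$ on the circle, the Gram matrix of this basis and its inverse have bounded operator norms. This proves the upper bound in (a). The lower bound is the term $W=W^\circ$.

For (b), we have $1\le R_{\fp,j}(0,0)\le\|1/\Theta\|^2=1+O(1/p)$. The case $j=0$ is clear. For $j\ge1$, the image is the orthogonal sum of the lines $\mathbb Cz^h$ with $h\le j-2$ and the plane spanned by $z^{j-1}/\Theta$ and $z^j/\Theta$. The lines contribute $O(1_{i=i'}\,p^i)$ to $R_{\fp,j}(i,i')$. The inverse Gram matrix of the plane has entries $O(p^{-|h-h'|/2})$. So each pair $h,h'\in\{j-1,j\}$ contributes
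\[
\ll p^{\min(h,h')}|\lambda_\sigma(\fp^{i-h})\lambda_\sigma(\fp^{i'-h'})|\le(i+1)(i'+1)p^{\min(i,i')}.\qedhere
\]
\end{proof}

\subsection{Local periods}

\begin{lemma}\label{Iv}
In \eqref{ichino}, let $\phi_1,\phi_2\in\pi_i$. Let $\fp^j\,\|\,\fa$, and let $\varrho$ be the largest modulus of a Satake parameter of $\pi_i$ at $\fp$. Then
\[
I_\fp\ll(j+1)^6\varrho^{8j}p^{-j}.
\]
If $v\mid\infty$, then $I_v\ll_A(1+|\Lambda_v|)^{-A}$ times a product of Sobolev norms of $\phi_{1,v}$ and $\phi_{2,v}$.
\end{lemma}

\begin{proof}
We use the following bound \cite[\S2.5]{MV}. In a $\vartheta$-tempered unitary representation, a $\bK_v$-finite unit vector $\phi$ satisfies
\[
\langle g\phi,\phi\rangle\ll\dim\langle\bK_v\phi\rangle\,\Xi(g)^{1-2\vartheta-\eps},
\]
where $\Xi$ is the Harish-Chandra function.

At $\fp$, the sum defining $I_\fp$ has at most $j+1$ terms. Each of its vectors satisfies $\langle g\phi,\phi\rangle\ll\min(1,p^{j-3n/8})$ on $\bK_\fp\ua(\varpi^n)\bK_\fp$. Let $\Xi_\varrho$ be the positive spherical function with Satake parameters $\varrho^{\pm1}$. It majorizes the spherical function of $\pi_i$, and $\Xi_\varrho(\ua(\varpi^n))\le(n+1)\varrho^np^{-n/2}$. Two applications of the identity $\int_{\bK_\fp}\Xi_\varrho(xky)\,dk=\Xi_\varrho(x)\Xi_\varrho(y)$ give
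\[
\int_{\bK_\fp\ua(\varpi^n)\bK_\fp}\Xi_\varrho(g)\,\Xi_\varrho\big(\ua(\varpi^j)g\ua(\varpi^{-j})\big)\,dg\ll p^n\,\Xi_\varrho(\ua(\varpi^n))^2\,\Xi_\varrho(\ua(\varpi^j))^2 .
\]
Hence
\[
I_\fp\ll(j+1)^3\varrho^{2j}p^{-j}\sum_{n\ge0}(n+1)^2\varrho^{2n}\min(1,p^{j-3n/8}).
\]
Split the sum at $n=3j$ and use $\varrho^2\le p^{1/4}$. This gives the first claim.

At an infinite place, $\Xi^{3-6\vartheta-\eps}$ is integrable. So each term of $I_v$ is an invariant Hermitian form in the three vectors, bounded by Sobolev norms of fixed order uniformly in $\sigma_v$. Take the $\phi$ to be eigenvectors of the Laplacian of the group. By invariance, any power of the Laplacian can be moved from $\phi$ to $\phi_{1,v}\otimes\phi_{2,v}$. Its eigenvalues are $\gg1+|\Lambda_v|$ and grow quadratically with the $\bK_v$-type. Summing over $\phi$ gives the second claim.
\end{proof}

The last lemma is a variant of the computation in \cite[\S6]{Za}.

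\begin{lemma}\label{RSloc}
Let $U,U'$ be right $\bK_\fp$-invariant functions on $G(F_\fp)$ that transform on the left by $\psi$ and $\overline\psi$ under $\un(F_\fp)$. Suppose that their values at $\ua(\varpi^i)$, $i\ge0$, have modulus at most $(i+1)\varrho^ip^{-i}$, where $1\le\varrho\le p^{1/4}$. Then
\[
\int_{\un(F_\fp)\backslash G(F_\fp)}U^{\fp^j}U'\ll(j+1)^3\varrho^{3j}p^{-j}.
\]
\end{lemma}

\begin{proof}
Both functions vanish at $\ua(\varpi^i)$ for $i<0$. Let $\mathrm T_j$ be the unnormalized Hecke operator attached to $\fp^j$, with $\mathrm T_j=0$ for $j<0$. Averaging over $\bK_\fp$ replaces $U^{\fp^j}$ by $(\mathrm T_j-\mathrm T_{j-2})U/\nu(\fp^j)$. The usual coset representatives and orthogonality of characters give
\[
\mathrm T_jU(\ua(\varpi^i))=\sum_{0\le h\le\min(i,j)}p^{j-h}\,U(\ua(\varpi^{i+j-2h}))\ll(i+j+1)\varrho^{i+j}p^{\min(i,j)-i}.
\]
The double coset of $\ua(\varpi^i)$ has measure $\asymp p^i$. The integral is therefore
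\[
\ll p^{-j}\sum_{i\ge0}(i+1)(i+j+1)\varrho^{2i+j}p^{\min(i,j)-i}\ll(j+1)^3\varrho^{3j}p^{-j}.\qedhere
\]
\end{proof}

\end{document}
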